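\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{mth}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\bfk}{{\mathbf k}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Poly}{\operatorname{Pol}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Lap}{\Delta}

\begin{document}

\title{Universality at bulk singularities via Fekete points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the universality theorems of Ameur and Seo for random normal matrices near an interior zero of the equilibrium density. Neither Ward's equation nor H\"ormander's estimate is used: the necessary trial polynomials are given by Hermite's interpolation formula, with nodes at Fekete points. The proof removes the symmetry assumption on the limiting kernel. Together with a classical theorem on entire functions, it also gives the conjectured limit at every non-degenerate bulk singularity.
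\end{abstract}
\maketitle

The eigenvalues $\{\zeta_j\}_1^n$ of a random normal matrix in the external field $nQ$ have joint density proportional to
\[
\prod_{i<j}|\zeta_i-\zeta_j|^2\prod_{j=1}^n e^{-nQ(\zeta_j)}.
\]
For large $n$ they fill a compact set $S$, the \textit{droplet}, with density about $n\Lap Q$. An isolated zero of $\Lap Q$ in the interior of $S$ is called a \textit{bulk singularity}. Ameur and Seo \cite{AS} showed, for two classes of such points, that the microscopic correlations are described by the Bergman kernel of a Fock-type space determined by the leading Taylor terms of $\Lap Q$.

The difficulty is to show that the scaling limit captures the whole Fock-type space, that is, to approximate its elements by weighted polynomials. After a slight dilation, such an element is exponentially small on a fixed circle about the singularity. We can therefore afford to lose a factor $e^{\delta n}$ in the approximation, and at that level of accuracy an explicit interpolation formula suffices.

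\subsection*{Notation}
We put $\Lap=\partial\dbar$ and $dA=dx\,dy/\pi$. The disk $\{|\zeta-a|<r\}$ is denoted $D(a,r)$, and $\Poly(n)$ is the space of holomorphic polynomials of degree less than $n$. Constants $C$ may change from line to line but do not depend on $n$.

\section{Introduction; Main Results}

\subsection{Potential and equilibrium measure}
We work under the hypotheses of \cite{AS}. The potential $Q:\C\to\R\cup\{+\infty\}$ is lower semi-continuous, the set $\{Q<\infty\}$ has dense interior, $Q$ is real-analytic in that interior, and
\begin{equation}\label{growth}
\liminf_{\zeta\to\infty}\frac{Q(\zeta)}{\log|\zeta|^2}>1.
\end{equation}
In particular $e^{-Q}$ is bounded and integrable. Let $\sigma$ be the equilibrium measure, i.e., the probability measure minimizing
$\iint\log\frac1{|\zeta-\eta|}\,d\mu(\zeta)d\mu(\eta)+\int Q\,d\mu$. Its support is the droplet $S$. Put
\[
U(\zeta)=\int\log|\zeta-a|^2\,d\sigma(a).
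\]
We rely on two textbook facts.

\begin{enumerate}[label=(\Alph*)]
\item\label{frost} (\cite[Theorem I.1.3]{ST}.) There is a constant $\gamma$ such that $U+\gamma\ge Q$ on $S$ and $U+\gamma\le Q$ almost everywhere in $\C$.
\item\label{fek} (\cite[Section III.1]{ST}.) For each $m\ge1$ the function
\[
\prod_{0\le i<j\le m}|a_i-a_j|^2\prod_{j=0}^m e^{-mQ(a_j)}
\]
attains a positive maximum on $\C^{m+1}$. The maximizing \textit{Fekete points} $a_0,\dots,a_m$ lie in a compact set independent of $m$, and their normalized counting measures converge weakly to $\sigma$ as $m\to\infty$.
\end{enumerate}
By \ref{frost}, $Q$ is finite, hence continuous, in $\Int S$. The sub-mean inequality for $U$ then shows that
\begin{equation}\label{coin}
U+\gamma=Q\quad\text{everywhere in }\Int S.
\end{equation}

\subsection{Rescaling}
Suppose that $Q$ is real-analytic near $0$ and that the Taylor series of $\Lap Q$ there begins with a positive definite homogeneous polynomial of degree $2k-2$. This is the \textit{non-degeneracy} condition of \cite{AS}, and it is assumed throughout. We allow $k=1$, the case of a regular point. Collecting the harmonic Taylor terms of $Q$ of degree at most $2k$, we obtain
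\[
Q=Q_0+\re H+Q_1,\qquad
H(\zeta)=Q(0)+2\sum_{j=1}^{2k}\frac{\partial^jQ(0)}{j!}\zeta^j .
\]
Here $Q_0$ is a homogeneous polynomial of degree $2k$ with $\Lap Q_0>0$ off the origin, and $Q_1(\zeta)=O(|\zeta|^{2k+1})$ as $\zeta\to0$.

The scale $r_n\to0$ is defined by $n\int_{D(0,r_n)}\Lap Q\,dA=1$. All we need to know about it is that
\[
nr_n^{2k}\to\tau_0^{2k},\qquad\text{where}\quad \tau_0^{-2k}=\int_{D(0,1)}\Lap Q_0\,dA .
\]
Define
\[
\phi_n(z)=n(Q-\re H)(r_nz),\qquad \phi(z)=Q_0(\tau_0z),
\]
and write $\|\cdot\|_n$ and $\|\cdot\|$ for the norms in $L^2(e^{-\phi_n}dA)$ and $L^2(\mu_0)$, where $d\mu_0=e^{-\phi}dA$. Since $\phi_n(z)=nr_n^{2k}Q_0(z)+nQ_1(r_nz)$, we have $\phi_n\to\phi$ locally uniformly. Moreover, given $\eps>0$, every sufficiently small $\rho>0$ satisfies
\begin{equation}\label{taylor}
|\phi_n(z)-\phi(z)|\le\eps|z|^{2k}\qquad(|r_nz|\le2\rho,\ n\text{ large}).
\end{equation}

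Let $\bfk_n$ be the reproducing kernel of $\Poly(n)$ in $L^2(e^{-nQ}dA)$. By a change of variables, the space of entire functions
\[
\calH_n=\{\,p(r_nz)\,e^{-nH(r_nz)/2}\ ;\ p\in\Poly(n)\,\},
\]
with the norm $\|\cdot\|_n$, has reproducing kernel
\[
L_n(z,w)=r_n^2\,\bfk_n(r_nz,r_nw)\,e^{-nH(r_nz)/2-n\overline{H(r_nw)}/2}.
\]
The rescaled eigenvalues $\{\zeta_j/r_n\}$ form a determinantal process. Its correlation kernel is $L_n(z,w)e^{-\phi_n(z)/2-\phi_n(w)/2}$, up to a cocycle $g_n(z)\overline{g_n(w)}$ with $|g_n|=1$, which does not affect determinants. The \textit{limiting holomorphic kernels} of \cite{AS} are the subsequential limits of $L_n$. Finally, $L_0$ denotes the reproducing kernel of $L^2_a(\mu_0)$, the space of entire functions in $L^2(\mu_0)$.

\subsection{Universality results}
Following \cite{AS}, the singularity at $0$ is called
\begin{enumerate}[label=(\roman*)]
\item \textit{homogeneous} if $Q=Q_0+\re(c\,\zeta^{2k})$ in the whole plane, for some $c\in\C$;
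\item \textit{dominant radial} if $0\in\Int S$ and $Q_0(\zeta)$ depends only on $|\zeta|$.
\end{enumerate}

\begin{mth}\label{main}
At a homogeneous or dominant radial singularity, $L_n\to L_0$ locally uniformly on $\C^2$.
\end{mth}

This contains Theorems 1 and 2 of \cite{AS}. In the dominant radial case it says more, since \cite[Theorem 2]{AS} identifies only those limiting kernels which are rotationally symmetric.

\begin{ex}
In the dominant radial case $\phi(z)=|z|^{2k}/k$. The monomials are then orthogonal, and the limit is the Mittag-Leffler kernel
\[
L_0(z,w)=\sum_{j=0}^\infty\frac{k^{1-(j+1)/k}}{\Gamma((j+1)/k)}\,(z\bar w)^j .
\]
\end{ex}

The same argument, supplemented by one classical existence theorem, proves the conjecture stated after Theorem 2 in \cite{AS}.

\begin{mth}\label{general}
Whenever $0\in\Int S$, we have $L_n\to L_0$ locally uniformly on $\C^2$.
\end{mth}

\subsection{Comments}
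In \cite{AS}, the dominant radial case is proved by deriving Ward's equation as in \cite{AKM}, proving a zero-one law, and classifying the symmetric solutions. The right solution is then singled out by apriori asymptotics, which come from approximate Bergman kernels and H\"ormander's estimate and were sharpened in \cite{AS2}. The homogeneous case is reduced there to a density property of polynomials, which is used without proof. Ameur, Kang and Seo \cite{AKS} removed the symmetry assumption when $Q$ is a radial function plus a harmonic polynomial and $S$ is connected with regular outer boundary, using the orthogonal polynomial asymptotics of \cite{HW}. None of these ingredients is needed here, and we do not revisit the auxiliary results of \cite{AS}.

Our overall scheme is a familiar one: Fatou's lemma bounds a limiting kernel from above, and trial functions bound it from below. It was used at regular points by Berndtsson \cite{Bt} and Berman \cite{Bm}, who correct a cut-off trial function by H\"ormander's estimate, in the manner of Tian's peak sections. That estimate could also be used in place of our Lemma \ref{approx}. Cronvall and Wennman \cite{CW} follow the scheme at the edge of the droplet, where they construct trial polynomials by discretizing a Riesz measure. For semipositive line bundles on compact manifolds, much finer expansions at zeros of the curvature are obtained from spectral gap estimates by Marinescu and Savale \cite{MS} and Chiang \cite{Ch}.

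The simplification offered here is that the correction step becomes a formula, \eqref{hermite} below, and involves no derivatives of $Q$. The devices behind it are old. The formula is Hermite's remainder formula with a smooth cut-off, as in the Bernstein--Walsh theory of polynomial approximation \cite{W}. The use of Lagrange polynomials at Fekete points as extremal polynomials goes back to Leja and Siciak, see \cite{Si}. The choice of a good circle is a simple minimum modulus argument of Cartan type.

\subsection{Plan of the paper}
Section \ref{Sec2} contains the approximation lemma. In Section \ref{Sec3} we deduce Theorems \ref{main} and \ref{general}.

\section{Approximation by weighted polynomials}\label{Sec2}

In this section we fix $\delta>0$ and $\rho>0$, and assume that $\overline{D(0,2\rho)}\subset\Int S$.

\subsection{A polynomial which is large on a circle}

\begin{lem}\label{circle}
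There are a polynomial $P$ of some degree $m\ge1$ and a radius $r\in(\rho,2\rho)$ such that
\[
|P|^2\le e^{mQ}\quad\text{on }\C,\qquad |P|^2>e^{m(Q-\delta)}\quad\text{on }\{|\zeta|=r\}.
\]
\end{lem}

\begin{proof}
Take Fekete points $a_0,\dots,a_m$, labelled so that $a_0$ is nearest to the origin. By \ref{fek}, $\nu_m:=\frac1m\sum_{j=1}^m\delta_{a_j}\to\sigma$ as $m\to\infty$, and $a_0\to0$ because $0\in S$. Put
\[
P(\zeta)=e^{mQ(a_0)/2}\prod_{j=1}^m\frac{\zeta-a_j}{a_0-a_j}.
\]
Replacing $a_0$ by $\zeta$ cannot increase the product in \ref{fek}. This says precisely that $|P(\zeta)|^2\le e^{mQ(\zeta)}$.

For the lower bound we truncate the logarithm at a level $t>0$:
\[
V_m(\zeta)=\int 2\log\max(|\zeta-a|,t)\,d\nu_m(a),
\]
and we define $V$ in the same way from $\sigma$. Then $V\ge U$, and $V_m\to V$ locally uniformly since the kernel is continuous. By monotone convergence we can fix $t$ so small that $V(0)\le U(0)+\delta/3$ and $4t/\rho\le\delta/3$. On the circle $|\zeta|=r$ we have $|\zeta-a|\ge\big|r-|a|\big|$, so the truncation error there is at most
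\[
e_m(r)=\int 2\log^+\frac t{\big|r-|a|\big|}\,d\nu_m(a).
\]
Since $\int_\R\log^+(t/|x|)\,dx=2t$, we have $\int_\rho^{2\rho}e_m(r)\,dr\le4t$. Hence there is $r=r(m)\in(\rho,2\rho)$ with $e_m(r)\le\delta/3$. Uniformly for $|\zeta|=r$, as $m\to\infty$,
\begin{align*}
\frac1m\log|P(\zeta)|^2&\ge Q(a_0)+V_m(\zeta)-e_m(r)-V_m(a_0)\\
&\ge Q(0)+U(\zeta)-U(0)-2\delta/3-o(1).
\end{align*}
By \eqref{coin} the last line equals $Q(\zeta)-2\delta/3-o(1)$, so any large $m$ will do.
\end{proof}

\subsection{Hermite's formula}

\begin{lem}\label{approx}
There are a constant $C$ and a function $\chi\in C_0^\infty(D(0,2\rho))$, with $0\le\chi\le1$ and $\chi=1$ on $D(0,\rho)$, having the following property. For each $n\ge1$ and each entire function $G$ there is $p\in\Poly(n)$ with
\[
\int_\C|\chi G-p|^2e^{-nQ}\,dA\le Ce^{\delta n}\int_{\rho<|\zeta|<2\rho}|G|^2e^{-nQ}\,dA .
\]
\end{lem}

\begin{proof}
Fix $P$, $m$ and $r$ as in Lemma \ref{circle}. By continuity, $|P|^2>e^{m(Q-\delta)}$ on a closed annulus $X\subset\{\rho<|\zeta|<2\rho\}$ about the circle $|\zeta|=r$. Choose $\chi$ with $\dbar\chi$ supported in $X$. Write $n=jm+l$ with $j\ge0$ and $1\le l\le m$, and define
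\begin{equation}\label{hermite}
p=\chi G-P^jT,\qquad T(\zeta)=\int_X\frac{g(\eta)}{\zeta-\eta}\,dA(\eta),\qquad g=\frac{G\,\dbar\chi}{P^j}.
\end{equation}
Since $\dbar T=g$, the function $p$ is entire. It is $O(|\zeta|^{jm-1})$ at infinity, so $p\in\Poly(n)$.

The two bounds on $P$ give
\begin{align*}
|\chi G-p|^2e^{-nQ}&\le|T|^2e^{-lQ}\le C|T|^2e^{-Q}&&\text{on }\C,\\
|g|^2&\le C|G|^2e^{-jm(Q-\delta)}\le Ce^{\delta n}|G|^2e^{-nQ}&&\text{on }X,
\end{align*}
where we used that $Q$ is bounded below on $\C$ and bounded on $X$. It remains to see that $\int_\C|T|^2e^{-Q}dA\le C\int_X|g|^2dA$. The integral $\int_X|\zeta-\eta|^{-1}dA(\eta)$ is bounded in $\zeta$, so the Cauchy--Schwarz inequality gives
\[
|T(\zeta)|^2\le C\int_X\frac{|g(\eta)|^2}{|\zeta-\eta|}\,dA(\eta).
\]
Now integrate against $e^{-Q(\zeta)}dA(\zeta)$. The integral $\int_\C|\zeta-\eta|^{-1}e^{-Q(\zeta)}dA(\zeta)$ is bounded in $\eta$, because $e^{-Q}$ is bounded and integrable.
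\end{proof}

\section{Universality results}\label{Sec3}

Until Section \ref{sec:proofs} we assume that $0\in\Int S$. Since $\phi_n\to\phi$ locally uniformly, the mean value inequality shows that all entire functions $f$ satisfy
\begin{equation}\label{mean}
|f(w)|^2\le C\int_{D(w,1)}|f|^2e^{-\phi_n}\,dA
\end{equation}
for $w$ in a given compact set and $n$ large.

\subsection{Trial functions}

\begin{lem}\label{trial}
Let $F$ be an entire function such that $M:=|F|^2e^{-\phi+2\eps|z|^{2k}}$ is integrable for some $\eps>0$. Then there are $F_n\in\calH_n$ with $F_n\to F$ pointwise and $\|F_n\|_n\to\|F\|$.
\end{lem}

\begin{proof}
Choose $\rho$ so that \eqref{taylor} holds and $\overline{D(0,2\rho)}\subset\Int S$. For large $n$,
\begin{equation}\label{dom}
|F(z)|^2e^{-\phi_n(z)}\le M(z)\,e^{-\eps|z|^{2k}}\qquad(|r_nz|\le2\rho).
\end{equation}
Put $\delta=\frac\eps3(\rho/\tau_0)^{2k}$, so that $\eps(\rho/r_n)^{2k}\ge2\delta n$ for large $n$. Apply Lemma \ref{approx} to $G(\zeta)=F(\zeta/r_n)e^{nH(\zeta)/2}$, and set
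\[
F_n(z)=p(r_nz)\,e^{-nH(r_nz)/2},\qquad \chi_n(z)=\chi(r_nz).
\]
After the substitution $\zeta=r_nz$, the lemma and \eqref{dom} yield
\[
\|\chi_nF-F_n\|_n^2\le Ce^{\delta n}\int_{\rho<|r_nz|<2\rho}|F|^2e^{-\phi_n}\,dA\le Ce^{-\delta n}.
\]
Pointwise convergence now follows from \eqref{mean} with $f=F-F_n$. Finally, $\|\chi_nF\|_n\to\|F\|$ by \eqref{dom} and dominated convergence.
\end{proof}

\subsection{Identification of the limit}

\begin{lem}\label{limit}
Suppose that there are an entire function $E$ and a number $\kappa>0$ such that
\begin{equation}\label{peak}
E(0)=1,\qquad W(z):=|E(z)|^2e^{-\phi(z)}\le Ce^{-\kappa|z|^{2k}}\quad(z\in\C).
\end{equation}
Then $L_n\to L_0$ locally uniformly on $\C^2$.
\end{lem}

\begin{proof}
We have $\|L_n(\cdot,w)\|_n^2=L_n(w,w)$, so \eqref{mean} shows that $L_n(w,w)$ is locally bounded for large $n$. As $|L_n(z,w)|^2\le L_n(z,z)L_n(w,w)$, the $L_n$ form a normal family of holomorphic functions of $(z,\bar w)$. It suffices to show that every subsequential limit $L$ equals $L_0$. Fix $w$. Fatou's lemma gives
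\begin{equation}\label{fatou}
\|L(\cdot,w)\|^2\le L(w,w).
\end{equation}

Let $F=L_0(\cdot,w)$. For $s,t>0$ with $s^{2k}+t^{2k}=1$, put $F^s(z)=F(tz)E(sz)$. By homogeneity $\phi(z)=\phi(tz)+\phi(sz)$, whence
\[
|F^s(z)|^2e^{-\phi(z)}=|F(tz)|^2e^{-\phi(tz)}\,W(sz).
\]
Thus Lemma \ref{trial} applies to $F^s$, with $2\eps=\kappa s^{2k}$. Its trial functions satisfy $|F_n(w)|^2\le L_n(w,w)\|F_n\|_n^2$, and passing to the limit we find
\[
|F^s(w)|^2\le L(w,w)\,\|F^s\|^2=L(w,w)\,t^{-2}\int_\C|F(z)|^2\,W(sz/t)\,d\mu_0(z).
\]
Let $s\to0$. Since $W$ is bounded and $W(0)=1$, dominated convergence gives $|F(w)|^2\le L(w,w)\|F\|^2$. Here $F(w)=\|F\|^2=L_0(w,w)$, so $L_0(w,w)\le L(w,w)$. Combining this with \eqref{fatou} and the reproducing property of $L_0$, we conclude that
\begin{align*}
\|L(\cdot,w)-L_0(\cdot,w)\|^2&=\|L(\cdot,w)\|^2-2L(w,w)+L_0(w,w)\\
&\le L_0(w,w)-L(w,w)\le0.\qedhere
\end{align*}
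\end{proof}

\subsection{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
In the dominant radial case $\phi(z)=|z|^{2k}/k$, and \eqref{peak} holds with $E=1$. In the homogeneous case take $E(z)=e^{-c(\tau_0z)^{2k}/2}$. Then $W(z)=e^{-Q(\tau_0z)}$, and \eqref{peak} holds because \eqref{growth} forces the homogeneous polynomial $Q$ to be positive off the origin. In this case $0\in\Int S$ automatically, as is checked in the remark below. In both cases Lemma \ref{limit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We use V.~Bernstein's theorem on entire functions with prescribed indicator, in the following form (see \cite[Chapters I and II]{Le}). If $u$ is continuous, subharmonic in $\C$ and positively homogeneous of degree $\lambda>0$, then there is an entire function $E\not\equiv0$ with
$\log|E(z)|\le u(z)+o(|z|^\lambda)$ as $z\to\infty$.

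By non-degeneracy, $u=\phi/2-\kappa|z|^{2k}$ is subharmonic for small $\kappa>0$. Dividing the resulting function $E$ by a monomial, we can arrange that $E(0)=1$. Then \eqref{peak} holds, and Lemma \ref{limit} applies.
\end{proof}

\begin{rem}
It is noted without proof in \cite{AS} that a homogeneous singularity always lies in $\Int S$. Here is a verification.

Take $b>0$ with $q(\zeta):=b|\zeta|^{2k}\le Q(\zeta)$, and a smooth function $\theta:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\Theta=\theta(N^{-1}\log|\zeta|)$ and $\psi=(1-\Theta)Q+\Theta q$. The terms of $\Lap\psi$ in which $\Theta$ is differentiated are $O(|\zeta|^{2k-2}/N)$, so $\psi$ is subharmonic for large $N$, by non-degeneracy. For $|\zeta|\ge e^N$, replace $\psi=q$ by its tangent as a function of $\log|\zeta|$, namely $be^{2kN}(1+2k(\log|\zeta|-N))\le q$. The new $\psi$ is still subharmonic, lies below $Q$, and equals $Q$ on $D(0,1)$.

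For small $t>0$, the function $\psi_t(\zeta)=t^{2k}\psi(\zeta/t)\le Q$ has the form $\alpha\log|\zeta|^2+\mathrm{const.}$ near infinity, with $\alpha\le1$. By \ref{frost}, $\psi_t\le U+\gamma$ on $S$. The domination principle \cite[Theorem II.3.2]{ST} says that, for a subharmonic function of this form, such an inequality on $S$ extends to all of $\C$. Hence $Q=\psi_t\le U+\gamma\le Q$ almost everywhere in $D(0,t)$. Taking Laplacians gives $d\sigma=\Lap Q\,dA$ there, so $D(0,t)\subset S$.
\end{rem}

\end{document}
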